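\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{main}{Main Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\Cr}{\operatorname{Cr}}

\title{Absorbing Cantor sets for Fibonacci maps:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bruin, Keller, Nowicki and van Strien that a $C^2$ unimodal Fibonacci map of sufficiently large critical order has an absorbing Cantor set. We show that an induced map decreases the mean distance to the critical point by a fixed factor. The proof uses no martingales, and it controls distortion only along a bounded number of steps of the induced map. Nothing is assumed about the Schwarzian derivative.
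\end{abstract}

\section{Introduction}

An attractor may be required to attract many points in the sense of Baire or in the sense of Lebesgue. Milnor \cite{Mil} asked whether these two requirements can lead to different sets. Let $X$ be a closed forward invariant set of an interval map $f$, and let
\[
B(X)=\{x\,;\ \omega(x)\subset X\}
\]
be its basin. One calls $X$ an {\em absorbing Cantor set}, or a wild attractor, if
\begin{enumerate}
\item $X$ is a minimal Cantor set of Lebesgue measure zero;
\item $B(X)$ has positive Lebesgue measure;
\item the complement of $B(X)$ is residual.
\end{enumerate}
Such a set is a metric attractor but not a topological one.

By a $C^2$ {\em unimodal map} we mean a $C^2$ map $f\colon[0,1]\to[0,1]$ with $f(0)=f(1)=0$ and a single critical point $c$. This point has {\em order} $\ell$ if $f(\phi(x))=f(c)-|x-c|^\ell$ near $c$ for some local $C^2$ diffeomorphism $\phi$ fixing $c$. The Fibonacci combinatorics is recalled in Section~\ref{comb}. Our aim is a short proof of the following result of Bruin, Keller, Nowicki and van Strien \cite{BKNS}.

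\begin{main}
There is a constant $\ell_0$ such that $\omega(c)$ is an absorbing Cantor set for every $C^2$ unimodal Fibonacci map whose critical order is a real number $\ell\ge\ell_0$.
\end{main}

Fibonacci maps were proposed as candidates for this behaviour by Hofbauer and Keller \cite{HK}. They have no absorbing Cantor set when $\ell$ is equal or close to $2$, see \cite{LM} and \cite{KN}. Bruin \cite{Br2} extended the Main Theorem, for maps with negative Schwarzian derivative, to a large class of combinatorics. The random walk argument of \cite{BKNS} and \cite{Br2} is also the basis of the recent bimodal examples of Ji \cite{Ji}. By a different, computer-assisted method, Dudko and Gaidashev \cite{DG} found a wild attractor for the periodic point of Fibonacci renormalization with $\ell=5.1$. Our $\ell_0$, like that of \cite{BKNS}, is very large.

\subsection{Comments on the theorem and on its proof}

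The proof in \cite{BKNS} has three substantial parts: real bounds which are uniform in $\ell$; a transience theorem for random walks, proved with martingales and estimates of two moments; and a bound on the total length of arbitrarily long orbits of intervals, needed because $f$ is only $C^2$. We shorten the first part and dispense with the other two. The outline is as follows.
\begin{itemize}
\item We fold the interval at $c$ and induce on the intervals between successive closest preimages of $c$. A one-sided Koebe inequality shows that these intervals have relative size $O(1/\ell)$, and that the branches of the induced map $F$ have Koebe space of relative size at least ${\rm const}/\ell$.
\item The same inequality shows that $F$ decreases the mean distance to $c$. A step of $F$ can lose a proportion $O(1/\ell)$ of this distance, but on average it gains a proportion ${\rm const}\cdot(\log\ell)/\ell$.
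\item The resulting decay is exponential, so we can afford a fixed distortion constant once every $N$ steps. Hence only compositions of at most $N$ branches have to be controlled.
\end{itemize}

Several ingredients come from earlier work. The inducing scheme is from Bruin's thesis \cite{Br1}; Bruin and Todd \cite{BT} use it for a piecewise linear model. The combinatorial facts of Section~\ref{comb} are essentially in \cite{LM} and \cite{KN}. The mechanism of Proposition~\ref{upper}, where the chain rule bounds a scaling ratio by a power of the logarithm of earlier ones, is that of \cite[Section 3]{BKNS}, and Lemma~\ref{lower} is a variant of an estimate in \cite{KN} and \cite{BKNS}. That Koebe's inequality yields a gain of $\log\ell$ was also discovered in \cite{BKNS}. Lyapunov functions are a classical tool for Markov chains \cite{Fo}, and the stability of transience under asymptotically small perturbations is studied in \cite{MoS}. What we add is the derivation of all the bounds from one inequality, the use of $|x-c|$ itself as a Lyapunov function, and the reduction to $N$ steps.

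We quote three general theorems, valid for every $C^2$ unimodal map with a critical point of finite order. They are quoted in \cite{BKNS} as well. Everything else is proved below.
\begin{itemize}
\item[(A)] {\em No wandering intervals} \cite[Lemma II.3.1 and Theorem IV.A]{MS}. If all iterates of $f$ are monotone on an open interval $J$, then $\omega(x)$ is a periodic orbit for each $x\in J$.
\item[(B)] {\em Cross-ratio distortion} \cite[Theorem IV.2.1]{MS}. For intervals $J\subset T$ put $\Cr(T,J)=|T||J|/(|L||R|)$, where $L,R$ are the components of $T\setminus J$. There is a function $\sigma\ge0$, depending on $f$, with $\sigma(\eps)\to0$ as $\eps\to0$, such that if $f^s$ is a diffeomorphism on $T$ then
\[
\Cr(f^s(T),f^s(J))\ge e^{-\sigma(\eps)\Sigma}\,\Cr(T,J),
\]
where $\eps=\max_{0\le i\le s}|f^i(T)|$ and $\Sigma=\sum_{i=0}^s|f^i(T)|$.
\item[(C)] {\em Minimal sets} \cite{V}, \cite[Theorem E]{SV}. Every minimal set of $f$ has Lebesgue measure zero.
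\end{itemize}

\section{Combinatorics of Fibonacci maps}\label{comb}

We first make $f$ symmetric. Put $v=f(c)$ and
\[
\Phi(x)=\operatorname{sign}(x-c)\,\bigl(1-f(x)/v\bigr)^{1/\ell}.
\]
Near $c$ this is a constant multiple of $\phi^{-1}(x)-c$, so $\Phi$ is a $C^2$ diffeomorphism from $[0,1]$ onto $[-1,1]$. After conjugating by $\Phi$ we have $c=0$ and
\[
f(x)=\psi(|x|^\ell)\quad\text{on }[-1,1],\qquad f(\pm1)=-1 .
\]
Here $\psi(w)=\Phi(v-vw)$ is a decreasing $C^2$ diffeomorphism from $[w_0,1]$ onto $[-1,1]$, and $w_0=1-1/v\le0$. Below, `monotone' means strictly monotone. An iterate which is monotone on an interval is a diffeomorphism on its interior.

Let $S_0=1$, $S_1=2$ and $S_{n+1}=S_n+S_{n-1}$. The map $f$ is a {\em Fibonacci map} if the successive closest preimages of the critical point occur at the times $S_n$. That is, there are points $1>z_0>z_1>\dots>0$ with
\begin{equation}\label{fib}
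f^{S_n}(z_n)=0,\qquad f^k(x)\ne0\quad\text{if }|x|<z_n\text{ and }0<k<S_{n+1}.
\end{equation}
In particular $0$ is not periodic, and $f^{S_{n+1}}$ is monotone on $[0,z_n]$. Define
\[
g_n=|f^{S_n}|,\qquad h_n=|f^{S_n-1}\circ\psi|,\qquad d_n=g_n(0),\qquad U_n=[-z_n,z_n].
\]
Then $g_n(x)=h_n(|x|^\ell)$. Since $f$ is even,
\[
g_{n+1}=g_{n-1}\circ g_n,\qquad h_{n+1}=g_{n-1}\circ h_n .
\]

\begin{prop}\label{top}
A Fibonacci map has the following properties.
\begin{itemize}
\item[(a)] For $n\ge2$, $g_n$ maps $[0,z_n]$ decreasingly onto $[0,d_n]$, and
\[
g_n(z_{n+1})=z_{n-1}<d_n<z_{n-2}.
\]
\item[(b)] For $n\ge4$ there is $t_n<0$ such that $h_n$ maps $[t_n,z_n^\ell]$ decreasingly onto $[0,d_{n-4}]$.
\item[(c)] For $n\ge2$ and $0<k<S_{n-2}$ one has $f^k(U_n)\cap U_n=\emptyset$.
\end{itemize}
\end{prop}

\begin{proof}
(a) The map $f^{S_n}$ is monotone on $[0,z_n]$ and vanishes at $z_n$. This gives the first statement, for all $n\ge0$. By (\ref{fib}), $f^{S_{n-2}}\circ g_n$ has no zero in $[0,z_n)$, so $z_{n-2}\notin(0,d_n]$. The point $g_n(z_{n+1})\in(0,d_n)$ is a zero of $f^{S_{n-1}}$. That map is monotone on $[0,z_{n-2}]$, so the point is $z_{n-1}$.

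(b) The only zeros of $f$ are $\pm z_0$. Hence $f(z_1)=z_0$ and $g_1(z_2)=z_0$, so $d_0,d_1>z_0$. With the convention $d_{-1}=d_0$, and by (a), we get $d_{n-3}>z_{n-1}$ for all $n\ge2$. The interval $\psi[w_0,z_2^\ell]=[f(z_2),1]$ lies in $(z_0,1]$, so its $f$-image lies in $[-1,0)$. Thus $h_2$ maps $[w_0,z_2^\ell]$ decreasingly onto $[0,1]$.

Now let $n\ge2$, and suppose that $h_n$ maps some $[t_n,z_n^\ell]$ decreasingly onto an interval containing $[0,z_{n-2}]$. By (a) it maps some $[t_{n+1},z_{n+1}^\ell]$ onto $[z_{n-1},z_{n-2}]$, and $t_{n+1}<0$ because $h_n(0)=d_n<z_{n-2}$. The map $g_{n-1}$ sends $[z_{n-1},z_{n-2}]$ increasingly onto $[0,d_{n-3}]$, which contains $[0,z_{n-1}]$. Since $h_{n+1}=g_{n-1}\circ h_n$, this completes the induction.

(c) As $k+S_{n-1}<S_n$, the interval $f^k(U_n)$ contains no zero of $f^{S_{n-1}}$, so it misses $\pm z_{n-1}$. It does contain $f^k(z_n)$, which is a zero of $f^{S_n-k}$ and therefore lies outside $(-z_{n-1},z_{n-1})$. Hence $f^k(U_n)$ is disjoint from $U_{n-1}$.
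\end{proof}

\begin{lemma}\label{length}
There is a nonincreasing sequence $\eps_m\to0$ with the following property. If $m\ge2$ and $f^s$ maps an interval $T$ monotonically into $U_m$, then
\[
\max_{0\le i\le s}|f^i(T)|\le\eps_m,\qquad \sum_{i=0}^s|f^i(T)|\le2\Bigl(1+\frac{s}{S_{m-2}}\Bigr).
\]
\end{lemma}

\begin{proof}
If $x\in f^i(T)$, then $f^{s-i}(x)\in U_m$. By Proposition~\ref{top}(c), for a given $x$ this happens for at most $1+s/S_{m-2}$ values of $i$. This proves the second bound.

Let $\eps_m$ be the supremum of the lengths of the intervals which some iterate maps monotonically into $U_m$, and suppose that $\eps_m\not\to0$. By compactness there are an open interval $J$ and, for infinitely many $m$, times $s_m$ such that $f^{s_m}$ maps $J$ monotonically into $U_m$. We may assume that $s_m\to\infty$. Indeed, otherwise $z_\infty=\lim z_m$ is positive, and we can use $J=(0,z_\infty)$ and $s_m=S_{m+2}$ instead. So all iterates are monotone on $J$. By (A), the $\omega$-limit set of a point of $J$ is a periodic orbit. This orbit meets every $U_m$, which contradicts Proposition~\ref{top}(c).
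\end{proof}

Taking $s=0$ shows that $z_m\to0$. Taking $T=[0,z_n]$, $s=S_n$, $m=n-2$ and using $S_{k+1}\le2S_k$, we get for $n\ge4$
\begin{equation}\label{block}
\max_{0\le i\le S_n}|f^i[0,z_n]|\le\eps_{n-2},\qquad \sum_{i=0}^{S_n}|f^i[0,z_n]|\le34 .
\end{equation}

\begin{prop}\label{cantor}
The set $X=\omega(0)$ is a minimal Cantor set of measure zero, and it contains the orbit of $0$.
\end{prop}

\begin{proof}
Fix $m\ge2$. The greedy algorithm writes every nonnegative integer as $k+j$, where $0\le j<S_m$ and $k=S_{n_1}+\dots+S_{n_r}$ is a possibly empty sum with $n_i\ge n_{i+1}+2$ and $n_r\ge m$. Since $g_n$ maps $[0,z_n]$ into $[0,z_{n-2}]$,
\[
|f^k(0)|=g_{n_r}\circ\dots\circ g_{n_1}(0)\le z_{m-2}.
\]
So $0$ returns to each of its neighbourhoods with bounded gaps, and therefore its orbit closure is a minimal set, equal to $X$. As $0$ is not periodic, $X$ is infinite and has neither periodic nor isolated points. It has measure zero by (C), so it is a Cantor set.
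\end{proof}

\section{The estimates}\label{est}

In this section we estimate the ratios $z_n/z_{n+1}$ and $d_n/z_{n-1}$. The meaning of `large $n$' may depend on $f$, but all constants in the estimates are absolute.

\subsection{A one-sided Koebe Principle}

We say that a monotone map $G$ on an interval $T$ has the {\em Koebe property} if, for either endpoint $p$ of $G(T)$ and all interior points $u,v$ of $T$,
\begin{equation}\label{koebe}
\frac{|G'(v)|}{|G(v)-p|^2}\le2\,\frac{|G'(u)|}{|G(u)-p|^2}
\qquad\text{if $G(u)$ lies between $p$ and $G(v)$.}
\end{equation}
In other words, the absolute slope of $1/|G-p|$ can at most double as one moves away from its pole.

\begin{lemma}\label{koebelemma}
Let $G=f^s$ be monotone on $T$, and let $\lambda=e^{\sigma(\eps)\Sigma}$ be as in {\rm (B)}, with $\sigma$ chosen nondecreasing near $0$ and $\eps$ small. Then (\ref{koebe}) holds with $\lambda^2$ in place of $2$.
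\end{lemma}

\begin{proof}
Let $a$ be the endpoint of $T$ with $G(a)=p$. Put $P=|G(u)-p|$, $Q=|G(v)-p|$ and $\Delta=|G(v)-G(u)|/|v-u|$. Apply (B) to the interval between $a$ and $v$, first with $J$ shrinking to $u$ and then with $J$ tending to the interval between $u$ and $v$. Since $|u-a|\le|v-a|$, we obtain
\[
|G'(u)|\ge\lambda^{-1}\frac PQ\,\Delta,\qquad |G'(v)|\le\lambda\,\frac QP\,\Delta .
\]
Eliminating $\Delta$ gives the result.
\end{proof}

The following quantities measure the room beyond $d_n$ and two logarithmic derivatives:
\[
\theta_n=1-\frac{d_n}{d_{n-4}},\qquad \beta_n=\frac{|h_n'(0)|}{d_n},\qquad E_n(x)=\frac{x\,|g_n'(x)|}{g_n(x)} .
\]

\begin{lemma}\label{three}
For large $n$ and $0<x<z_n$,
\begin{gather}
\theta_n\le2\Bigl(\frac{z_n^\ell}{z_{n+1}^\ell}-1\Bigr)\Bigl(\frac{d_n}{z_{n-1}}-1\Bigr),\label{e1}\\
\frac{\theta_n}{2z_n^\ell}\le\beta_n\le\frac{2}{z_{n+1}^\ell}\Bigl(\frac{d_n}{z_{n-1}}-1\Bigr),\label{e2}\\
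E_n(x)\le2\ell\eta\Bigl(1+\frac{\eta}{\theta_n}\Bigr),\qquad\text{where }\eta=\frac{d_n}{g_n(x)}-1.\label{e3}
\end{gather}
\end{lemma}

\begin{proof}
By Proposition~\ref{top}, $f^{S_n-1}$ maps $T=\psi[t_n,z_n^\ell]$ monotonically into $U_{n-6}$. By Lemma~\ref{length} we have $\Sigma\le2(1+2^8)$ and $\eps\le\eps_{n-6}$, so the constant $\lambda$ of Lemma~\ref{koebelemma} tends to $1$ as $n\to\infty$. The distortion of $\psi$ on $[t_n,z_n^\ell]$ also tends to $1$, because $|T|\to0$. Hence $h_n$ has the Koebe property on $[t_n,z_n^\ell]$ for large $n$.

First take $p=d_{n-4}$. Let $0<x<\tilde x\le z_n$, $y=g_n(x)$ and $\tilde y=g_n(\tilde x)$. By (\ref{koebe}), the mean absolute slope of $1/(p-h_n)$ on $[x^\ell,\tilde x^\ell]$ is at most twice that on $[0,x^\ell]$. Written out, this says
\begin{equation}\label{master}
\frac{\tilde x^\ell}{x^\ell}-1\ \ge\ \frac12\cdot\frac{y-\tilde y}{d_n-y}\cdot\frac{p-d_n}{p-\tilde y}.
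\end{equation}
For $\tilde x=z_n$ we have $\tilde y=0$, and the last factor is $\theta_n$. Then $x=z_{n+1}$ gives (\ref{e1}), and $x\to0$ gives the left half of (\ref{e2}). Letting $\tilde x\to x$ instead gives
\[
E_n(x)\le2\ell\,\frac{d_n-y}{y}\Bigl(1+\frac{d_n-y}{p-d_n}\Bigr).
\]
This implies (\ref{e3}), because $p-d_n=p\theta_n\ge y\theta_n$.

Now take $p=0$. By (\ref{koebe}), $|h_n'(0)|/d_n^2\le2(1/h_n)'$ on $[0,z_{n+1}^\ell]$. Integrating over this interval gives the right half of (\ref{e2}).
\end{proof}

\subsection{The three step bound}

Put
\[
a_n=\ell\log\frac{z_n}{z_{n+1}},\qquad b_n=a_{n-2}+a_{n-1}+a_n .
\]

\begin{lemma}\label{lower}
For large $n$ we have $b_n>1/8$ and $\theta_n\ge1/(16\ell)$.
\end{lemma}

\begin{proof}
Since $d_n<z_{n-2}$ and $d_{n-4}>z_{n-5}$,
\begin{equation}\label{theta}
\theta_n\ge1-e^{-b_{n-3}/\ell}\ge\tfrac12\min(1,b_{n-3}/\ell).
\end{equation}
Let (\ref{e1}) hold for all $n\ge n_*$, and suppose that $b_n\le1/8$ for one such $n$. Using $e^t-1\le2t$ on $[0,1]$, we get
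\[
\theta_n\le2(e^{a_n}-1)(e^{a_{n-2}/\ell}-1)\le8a_na_{n-2}/\ell\le2b_n^2/\ell .
\]
By (\ref{theta}), $b_{n-3}\le4b_n^2\le b_n/2$. Repeating this step, we find that one of the three fixed positive numbers $b_{n_*-1},b_{n_*-2},b_{n_*-3}$ is at most $2^{-(n-n_*)/3}$. This is impossible for large $n$. The bound on $\theta_n$ now follows from (\ref{theta}).
\end{proof}

\subsection{The one step bounds}

By (\ref{e2}), the numbers $\beta_n$ are comparable to the scales $z_n^{-\ell}$ from one side and to $z_{n+1}^{-\ell}$ from the other. So it is enough to show that they cannot grow quickly.

\begin{prop}\label{upper}
If $\ell\ge216$, then $\limsup a_n\le120$.
\end{prop}

\begin{proof}
Let $n$ be large and put $A=\ell\,(z_{n-5}/z_{n+1}-1)$, so that $A\ge b_n>1/8$. Suppose that $j\ge n-3$, $0<x<z_j$ and $g_j(x)\ge z_{n+1}$. Since $d_j<z_{n-5}$, inequality (\ref{e3}) and Lemma~\ref{lower} give
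\begin{equation}\label{elast}
E_j(x)\le2A(1+16A)\le48A^2 .
\end{equation}
For $i\in\{n,n+1\}$, apply the chain rule to $h_{i+1}=g_{i-3}\circ g_{i-2}\circ h_i$ at $0$:
\[
\beta_{i+1}=\beta_i\,E_{i-2}(d_i)\,E_{i-3}(y),\qquad\text{where }y=g_{i-2}(d_i).
\]
As $z_{i-1}<d_i<z_{i-2}$, we have $0<y<z_{i-3}$. Moreover,
\[
z_i<d_{i+1}=g_{i-3}(y)<z_{i-4}=g_{i-3}(z_{i-2}),
\]
so $y>z_{i-2}$. Thus (\ref{elast}) applies to both factors, and $\beta_{n+2}\le(48A^2)^4\beta_n$.

By (\ref{e2}) and Lemma~\ref{lower}, $\beta_nz_{n+1}^\ell\le2A/\ell$ and $\beta_{n+2}z_{n+2}^\ell\ge1/(32\ell)$. Therefore
\[
e^{a_{n+1}}=\frac{z_{n+1}^\ell}{z_{n+2}^\ell}\le64A\,\frac{\beta_{n+2}}{\beta_n}\le64\cdot48^4A^9 .
\]
With $M=\max(a_{n-5},\dots,a_n)$ we have $A\le\ell(e^{6M/\ell}-1)\le6Me^{6M/\ell}$. Hence
\[
a_{n+1}\le36+9\log M+\frac{54M}{\ell}\le60+\frac M2,
\]
where we used $\ell\ge216$ and $9\log M\le24+M/4$. It follows first that $(a_n)$ is bounded, and then that $\limsup a_n\le120$.
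\end{proof}

Only the following statement from this section, together with Lemma~\ref{koebelemma}, is used later.

\begin{theo}\label{bounds}
Let $C=121$ and $\gamma=e^{-C}/32$. If $\ell\ge216$, then for large $n$
\[
\frac{z_n}{z_{n+1}}\le e^{C/\ell}\qquad\text{and}\qquad\frac{d_n}{z_{n-1}}\ge1+\frac\gamma\ell .
\]
\end{theo}

\begin{proof}
The first bound is Proposition~\ref{upper}. Insert it and Lemma~\ref{lower} in (\ref{e1}) to get the second.
\end{proof}

\section{The drift argument}

For $n\ge2$ let $I_n=(z_{n+1},z_n)$, and call $n$ the {\em level} of the points of $I_n$. Define the induced map by
\[
F=g_n\quad\text{on }I_n .
\]
We disregard the countably many preimages of $0$. By Proposition~\ref{top}(a), $F$ maps $I_n$ monotonically onto $(0,z_{n-1})$, so it lowers the level by at most one. Choose $\ell_0\ge216$ such that
\begin{equation}\label{ell0}
\frac\gamma2\Bigl(\log\frac{\ell_0}C-1\Bigr)\ge2C+1,
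\end{equation}
and assume from now on that $\ell\ge\ell_0$.

\begin{theo}\label{drift}
The set of points $x$ for which all $F^k(x)$ are defined and $F^k(x)\to0$ has positive Lebesgue measure.
\end{theo}

We first treat a bounded number of steps of $F$, and then iterate.

\subsection{The mean distance to the critical point}

A {\em branch of order $k\ge1$} is a maximal interval $H$ on which the levels $n_0,\dots,n_{k-1}$ of $x,\dots,F^{k-1}(x)$ are constant. Write $m=n_{k-1}$. By induction, $F^{k-1}(H)=I_m$, and $F^k$ maps $H$ monotonically onto $(0,z_{m-1})$. Let $\rho_H$ be the absolute derivative of the inverse of this map, extended by zero. It is the density of the image under $F^k$ of Lebesgue measure on $H$.

\begin{prop}\label{step}
Let $K=2(1+C/\gamma)^2$ and fix $N\ge1$. If $n$ is large enough, then every branch $H\subset I_n$ of order $k\le N$ satisfies
\begin{itemize}
\item[(a)] $\displaystyle\int_HF^k\,dx\le e^{-1/\ell}\int_HF^{k-1}\,dx$;
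\item[(b)] $\sup_{I_j}\rho_H\le K\inf_{I_j}\rho_H$ for every $j$.
\end{itemize}
\end{prop}

\begin{proof}
All levels which occur are at least $n-N$, so Theorem~\ref{bounds} applies to them. Put $z=z_{m-1}$, $d=d_m$ and $\delta=d-z$. Since $d<z_{m-2}$, that theorem gives
\begin{equation}\label{space}
\gamma z/\ell\le\delta\le Cd/\ell .
\end{equation}

The branch of order $k-1$ which contains $H$ is mapped by $F^{k-1}$ over $(0,z_m)$. Let $T\supset H$ be the part of it which is mapped onto $(0,z_m)$; for $k=1$ take $T=(0,z_m)$. Then $G=g_{n_{k-1}}\circ\dots\circ g_{n_0}$ extends $F^k|H$ and maps $T$ monotonically onto $(0,d)$. Here $G$ is the absolute value of an iterate of $f$, and each factor $g_{n_i}$ acts on a subinterval of $[0,z_{n_i}]$. So (\ref{block}) gives $\Sigma\le34N$ and $\eps\le\eps_{n-N-2}$. By Lemma~\ref{koebelemma}, $G$ has the Koebe property if $n$ is large. For $\rho=\rho_H$ and $0<\tilde y<y<z$ this means
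\begin{equation}\label{dens}
\rho(y)(d-y)^2\le2\rho(\tilde y)(d-\tilde y)^2,\qquad \rho(\tilde y)\,\tilde y^2\le2\rho(y)\,y^2 .
\end{equation}

(a) For $0<\tau<z$ let $P(\tau)$ be the proportion of $H$ on which $F^k<\tau$, and let $\mu$ be the infimum of $\rho(y)(d-y)^2$ over $(0,\tau)$. Then $\rho\ge\mu(d-y)^{-2}$ on $(0,\tau)$, and $\rho\le2\mu(d-y)^{-2}$ on $(\tau,z)$ by (\ref{dens}). Hence
\[
P(\tau)=\frac{\int_0^\tau\rho\,dy}{\int_0^z\rho\,dy}\ge\frac{\int_0^\tau(d-y)^{-2}\,dy}{2\int_0^z(d-y)^{-2}\,dy}\ge\frac\delta2\Bigl(\frac1{d-\tau}-\frac1d\Bigr).
\]
Integrating in $\tau$, and using (\ref{space}) and (\ref{ell0}), we get
\[
\frac1{|H|}\int_HF^k\,dx=z-\int_0^zP(\tau)\,d\tau\le z-\frac\delta2\Bigl(\log\frac d\delta-1\Bigr)\le z\Bigl(1-\frac{2C+1}\ell\Bigr).
\]
Since $z\le e^{2C/\ell}z_{m+1}$, the right side is at most $e^{-1/\ell}z_{m+1}$. Finally, $F^{k-1}>z_{m+1}$ on $H$.

(b) If $j<m-1$, then $\rho$ vanishes on $I_j$. Otherwise $d\ge d_{j+1}$, so $d-z_j\ge\gamma z_j/\ell$, while $|I_j|\le Cz_j/\ell$. Thus $|I_j|/(d-z_j)\le C/\gamma$. Also $|I_j|/z_{j+1}\le e^{C/\ell}-1\le C/\gamma$. The two inequalities (\ref{dens}) now give (b).
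\end{proof}

\subsection{Iteration: the proof of Theorem~\ref{drift}}

Fix $N$ with $Ke^{-N/\ell}\le1/2$, and then $r$ such that Proposition~\ref{step} holds for all $n\ge r$. Put $\varphi_0(x)=x$ and
\[
\varphi_{k+1}=\varphi_k\circ F^N\ \text{ on }(0,z_r),\qquad \varphi_{k+1}=0\ \text{ elsewhere.}
\]
So $\varphi_k(x)=F^{kN}(x)$ as long as the earlier $F^N$-iterates of $x$ lie in $(0,z_r)$. We claim that
\begin{equation}\label{decay}
\int_{I_n}\varphi_k\,dx\le2^{-k}\int_{I_n}x\,dx\qquad\text{for all $n\ge2$ and $k\ge0$.}
\end{equation}
This is clear for $k=0$. Assume it for some $k$. For $n<r$ the function $\varphi_{k+1}$ vanishes on $I_n$. For $n\ge r$, let $\rho$ be the sum of the $\rho_H$ over the branches $H\subset I_n$ of order $N$. Like its summands, $\rho$ satisfies part (b) of the proposition. Therefore
\begin{align*}
\int_{I_n}\varphi_{k+1}\,dx=\sum_j\int_{I_j}\varphi_k\,\rho\,dy
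&\le2^{-k}\sum_j\Bigl(\sup_{I_j}\rho\Bigr)\int_{I_j}y\,dy\\
&\le2^{-k}K\int y\,\rho(y)\,dy=2^{-k}K\int_{I_n}F^N\,dx .
\end{align*}
Summing part (a) over the branches of each order $1,\dots,N$ gives $\int_{I_n}F^N\,dx\le e^{-N/\ell}\int_{I_n}x\,dx$. By the choice of $N$, this proves (\ref{decay}).

By (\ref{decay}), the mean of $\sum_k\varphi_k$ over $I_n$ is at most $2z_n$. Hence
\begin{equation}\label{good}
\sum_{k\ge0}\varphi_k(x)<z_r
\end{equation}
outside a subset of $I_n$ of relative measure at most $2z_n/z_r$, and this is less than $1$ for large $n$. If $x$ satisfies (\ref{good}), then by induction $F^{kN}(x)=\varphi_k(x)<z_r$ for all $k$. These numbers are summable, so $F^{kN}(x)\to0$. As $F$ lowers the level by at most one, $F^k(x)\to0$. \qed

\section{Proof of the Main Theorem}

Let $\ell\ge\ell_0$ and $X=\omega(0)$. By Proposition~\ref{cantor}, $X$ is a minimal Cantor set of measure zero.

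We show first that $B(X)$ is meagre. Choose a nonempty open interval $V\subset f[0,z_1]$ whose closure misses $X$. Then $B(X)$ is covered by the closed sets
\[
Y_q=\{x\in\overline{B(X)}\,;\ f^k(x)\notin V\text{ for all }k\ge q\},\qquad q\ge0 .
\]
Suppose that $Y_q$ contains a nonempty open interval $J$. Then $J$ meets $B(X)$, and $X$ contains no periodic orbit. By (A), not all iterates are monotone on $J$. So some image of $J$ is a neighbourhood of $0$, and contains $[0,z_n]$ for all large $n$. Now $g_i[0,z_i]\supset[0,z_{i-1}]$ for $i\ge2$. Hence a further $S_n+\dots+S_2+1$ iterates produce an image of $J$ which contains $f[0,z_1]\supset V$. For large $n$ this contradicts $J\subset Y_q$. Thus every $Y_q$ is nowhere dense.

It remains to show that the points of Theorem~\ref{drift} belong to $B(X)$. Let $x$ be such a point, and let $n_k\to\infty$ be the level of $F^k(x)$. Then $F^k(x)=|f^{\tau_k}(x)|$, where $\tau_0=0$ and $\tau_{k+1}=\tau_k+S_{n_k}$. For $0<i\le S_{n_k}$, both $f^{\tau_k+i}(x)$ and the point $f^i(0)\in X$ lie in $f^i[0,z_{n_k}]$. By (\ref{block}),
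\[
\operatorname{dist}\bigl(f^{\tau_k+i}(x),X\bigr)\le\eps_{n_k-2}\longrightarrow0\qquad(k\to\infty).
\]
Hence $\omega(x)\subset X$, and $B(X)$ has positive Lebesgue measure. \qed

\end{document}
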